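\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\title{A short proof of local well-posedness for the 2D generalized Zakharov-Kuznetsov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\def\R{\mathbb{R}}

\begin{document}

\maketitle
\noindent {\bf Abstract.}\, We give a short, self-contained proof of the theorem of Ribaud and Vento on the local well-posedness of $\partial_tu+\Delta\partial_xu+u^k\partial_xu=0$ in $H^s(\R^2)$. One argument covers $s\ge 1/4$ for $k=2$ and $s>1-2/k$ for all $k\ge 3$. We show that a product of $k+1$ free solutions with $H^s$ data belongs to $L^1_TH^{s+1}$. This makes up for the derivative in the nonlinearity, so that no smoothing estimate, maximal estimate, fractional Leibniz rule or Bourgain space is needed.
\\

\noindent
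{\bf Keywords:} Zakharov-Kuznetsov equation, Cauchy problem, Strichartz estimates\\
{\bf AMS Classification:} 35Q53, 35A01, 35B45

\section{Introduction}
This note deals with the generalized Zakharov-Kuznetsov equations
\begin{equation}\label{gzk}
u_t+\Delta u_x+u^ku_x=0,\qquad (x,y)\in\R^2,
\end{equation}
where $k\ge 2$ is an integer. They are the higher-power versions of the model of \cite{ZK} for ion-acoustic waves in a magnetized plasma. Scaling leaves the $\dot H^{s}(\R^2)$ norm unchanged when $s=1-2/k$.

Ribaud and Vento \cite{RV} proved local well-posedness in $H^s(\R^2)$ for $s>1/4$ if $k=2$, for $s>5/12$ if $k=3$, and for $s>1-2/k$ if $k\ge 4$. Our aim is a simpler proof. It gives the following statement, which contains theirs.

\begin{theorem}\label{th}
Assume that
\[
\left\{\begin{array}{ll}s\ge 1/4&\textrm{if }k=2,\\ s>1-2/k&\textrm{if }k\ge 3.\end{array}\right.
\]
For every $R>0$ there are $T>0$ and a Banach space $X^s_T$, continuously embedded in $C([0,T],H^s(\R^2))$, with the following property. If $\|u_0\|_{H^s}\le R$, then \eqref{gzk} has exactly one solution $u\in X^s_T$ with $u(0)=u_0$. The map $u_0\mapsto u$ is Lipschitz from this ball into $X^s_T$.
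\end{theorem}

This range of $s$ is known, and only the proof is new. The argument of \cite{RV} follows the method of Kenig, Ponce and Vega \cite{KPV}. It uses Kato smoothing, two maximal estimates, their retarded versions, interpolation and a fractional Leibniz rule in mixed norms, with different spaces for $k=2$, $k=3$ and $k\ge4$. A dyadic form of it for $k=2$ appears in \cite{LR}. For $k\ge3$, Gr\"unrock \cite{G} reached the scaling index itself by means of smoothing and maximal estimates in $U^p$ and $V^p$ spaces. For $k=2$, Kinoshita \cite{K} obtained $s\ge1/4$ and showed that the flow map is not $C^3$ for $s<1/4$. His proof is the closest to ours in its ingredients: it combines Strichartz and bilinear estimates in Bourgain spaces, through a detailed case analysis of frequencies and modulations. Another approach in Bourgain spaces is given in \cite{COS}.

Let $U(t)=e^{-t\Delta\partial_x}$. We solve the integral equation
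\begin{equation}\label{duhamel}
u(t)=F(u)(t):=U(t)u_0-\frac1{k+1}\int_0^tU(t-t')\partial_x(u^{k+1})(t')\,dt'
\end{equation}
by showing that, for $0<T\le1$ and some $\delta>0$,
\begin{equation}\label{free-est}
\Big\|\prod_{j=0}^kU(t)\varphi_j\Big\|_{L^1_TH^{s+1}}\lesssim T^\delta\prod_{j=0}^k\|\varphi_j\|_{H^s}.
\end{equation}
Since the time exponent is $1$, Minkowski's inequality is all that is needed to pass from \eqref{free-est} to the nonlinear problem.

Two dispersive estimates enter the proof of \eqref{free-est}. With $P_N$ the projection on frequencies of size $N$, they are the Strichartz estimate
\begin{equation}\label{str-est}
\|U(t)P_N\varphi\|_{L^q_TL^\infty_{xy}}\lesssim N^{1-3/q}\|P_N\varphi\|_{L^2},\qquad 12/5\le q<\infty,
\end{equation}
and, for $N\ge4M$, the bilinear estimate
\begin{equation}\label{bil-est}
\|U(t)P_N\varphi\cdot U(t)P_M\psi\|_{L^2_{xyT}}\lesssim \frac{M^{1/2}}{N}\|P_N\varphi\|_{L^2}\|P_M\psi\|_{L^2}.
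\end{equation}
Both are known, and we prove them below. Estimate \eqref{bil-est} is due to Molinet and Pilod \cite{MP}. Forms of \eqref{str-est} that gain derivatives in $x$ are in \cite{LP} and \cite{RV2}, and the estimate on a full annulus is in \cite{N}. Our proof of it uses the symmetrizing variables of Gr\"unrock and Herr \cite{GH}.

The step that we have not found in the literature is \eqref{tri-est} below: a product of three free solutions gains a full derivative on its highest frequency in $L^{6/5}_TL^2_{xy}$. Separated and comparable frequencies lead to this same time exponent, because
\[
\frac12+\frac13=\frac5{12}+\frac5{12}=\frac56,
\]
and the remaining $1/6$ accommodates the other $k-2$ factors. The idea of placing the nonlinearity in $L^1_TH^s$ is old. It is used in \cite{KPV} for the modified KdV equation, by way of $L^2_TH^s$, and an $L^2_tH^s$ bound for \eqref{gzk} with $k=2$ and $s>3/4$ is proved in \cite{BFR}. In a related spirit, Tu and Zhou \cite{TZ} treat the modified KdV and Benjamin-Ono equations with Strichartz and bilinear estimates.

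\section{Proof of the main result}
Throughout, $0<T\le1$, and implicit constants depend only on $k$, $s$ and the Lebesgue exponents. For $\zeta=(\xi,\eta)$, the symbol of $U(t)$ is $e^{it\omega(\zeta)}$ with $\omega(\zeta)=\xi^3+\xi\eta^2$. In the variables $a=\xi+\eta/\sqrt3$ and $b=\xi-\eta/\sqrt3$,
\begin{equation}\label{symbol}
\omega=\tfrac12(a^3+b^3),\qquad \partial_\xi\omega=\tfrac32(a^2+b^2).
\end{equation}
We measure frequencies with the norm $|\zeta|_*=\max(|a|,|b|)$. The letters $M$, $N$, $N_j$ range over $\{1,2,4,\dots\}$. Set
\[
A_1=\{|\zeta|_*\le1\},\qquad A_N=\{N/2<|\zeta|_*\le N\}\quad(N\ge2),
\]
and let $P_N$ be the Fourier multiplier whose symbol is the indicator function of $A_N$. Thus $\|\varphi\|_{H^s}^2\sim\sum_NN^{2s}\|P_N\varphi\|_{L^2}^2$.

We quote only two classical facts (see \cite[Chapter VIII]{S}). The first is van der Corput's lemma: if $m\ge2$ and a smooth real function $\Phi$ satisfies $|\Phi^{(m)}|\ge\lambda>0$ on an interval $I$, then $|\int_Ie^{i\Phi}|\le C_m\lambda^{-1/m}$. The second is the Hardy-Littlewood-Sobolev inequality: for $2<q<\infty$, convolution with $|t|^{-2/q}$ is bounded from $L^{q'}(\R)$ to $L^q(\R)$.

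\subsection{The dispersive estimates}
We start with \eqref{str-est}. For $N=1$ it follows from the Cauchy-Schwarz inequality in $\zeta$, since $T\le 1$. For $N\ge2$, the convolution kernel of $U(t)P_N$ is a constant multiple of
\[
K_N(t,x,y)=\int_{A_N}e^{i(x\xi+y\eta+t\omega(\zeta))}\,d\zeta.
\]
In the variables $(a,b)$, the set $A_N$ is a union of four rectangles, and on each of them either $|a|\ge N/2$ or $|b|\ge N/2$. By \eqref{symbol}, the integral over such a rectangle is a constant times a product of two integrals of the form $\int_Ie^{i(cr+tr^3/2)}dr$. Van der Corput's lemma bounds the one on which $|r|\ge N/2$ by $C(N|t|)^{-1/2}$ (take $m=2$), and the other by $C|t|^{-1/3}$ (take $m=3$). Also $|K_N|\lesssim N^2$. Since $2/q\le5/6$, we obtain
\[
|K_N|\lesssim N^2\min\big(1,(N^3|t|)^{-5/6}\big)\le N^{2-6/q}|t|^{-2/q}.
\]
Hence, for $g\in C_c^\infty(\R^3)$,
\begin{align*}
\Big\|\int U(-t)P_Ng(t)\,dt\Big\|_{L^2}^2
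&\lesssim N^{2-6/q}\iint\frac{\|g(t)\|_{L^1}\|g(t')\|_{L^1}}{|t-t'|^{2/q}}\,dt\,dt'\\
&\lesssim N^{2-6/q}\|g\|_{L^{q'}_tL^1_{xy}}^2,
\end{align*}
and \eqref{str-est} follows by duality.

To prove \eqref{bil-est}, integrate the product against $g\in C_c^\infty(\R^3)$. Up to a constant, the result is
\[
\int_{A_N\times A_M}\widehat\varphi(\zeta_1)\widehat\psi(\zeta_2)\,G\big(\zeta_1+\zeta_2,\omega(\zeta_1)+\omega(\zeta_2)\big)\,d\zeta_1d\zeta_2,
\]
where $G$ is the inverse Fourier transform of $g$. By the Cauchy-Schwarz inequality and Plancherel's theorem, it suffices to show that
\begin{equation}\label{G-est}
\int_{A_N\times A_M}\big|G\big(\zeta_1+\zeta_2,\omega(\zeta_1)+\omega(\zeta_2)\big)\big|^2d\zeta_1d\zeta_2\lesssim\frac M{N^2}\|G\|_{L^2}^2.
\end{equation}
Fix $\eta_2$. By \eqref{symbol}, the map $(\zeta_1,\xi_2)\mapsto(\zeta_1+\zeta_2,\omega(\zeta_1)+\omega(\zeta_2))$ has Jacobian
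\[
|\partial_\xi\omega(\zeta_1)-\partial_\xi\omega(\zeta_2)|\ge\tfrac38N^2-3M^2\ge\tfrac3{16}N^2
\]
on the domain of integration. It is at most two-to-one there: once $\zeta_1+\zeta_2$ is fixed, its last component is a nonconstant polynomial in $\xi_2$ of degree at most two. Changing variables and then integrating over $|\eta_2|\le\sqrt3M$ gives \eqref{G-est}.

\subsection{The case of three free solutions}
Given $\varphi_0,\dots,\varphi_k\in H^s$, write $v_{j,N}=U(t)P_N\varphi_j$ and $c_{j,N}=\|P_N\varphi_j\|_{L^2}$. For $N_1\ge N_2$, put
\[
E_{N_1,N_2}(t)=\Big(\sum_{N\ge N_1}N^{2s+2}\|v_{0,N}\,v_{1,N_1}v_{2,N_2}(t)\|_{L^2_{xy}}^2\Big)^{1/2}.
\]
We claim that
\begin{equation}\label{tri-est}
\|E_{N_1,N_2}\|_{L^{6/5}_T}\lesssim N_2^{1/2}c_{1,N_1}c_{2,N_2}\|\varphi_0\|_{H^s}.
\end{equation}
By H\"older's inequality, the terms with $N\ge4N_2$ contribute at most
\[
\|v_{1,N_1}\|_{L^3_TL^\infty_{xy}}\Big(\sum_{N\ge4N_2}N^{2s+2}\|v_{0,N}v_{2,N_2}\|_{L^2_{xyT}}^2\Big)^{1/2}.
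\]
This has the required bound by \eqref{str-est} with $q=3$ and \eqref{bil-est}. In the other terms $N\le2N_2$, and we use $\|v_{0,N}(t)\|_{L^2}=c_{0,N}$. By \eqref{str-est} with $q=12/5$, their contribution is bounded by a constant times
\[
N_2\|\varphi_0\|_{H^s}\prod_{j=1}^2\|v_{j,N_j}\|_{L^{12/5}_TL^\infty_{xy}}\lesssim\frac{N_2}{(N_1N_2)^{1/4}}\,c_{1,N_1}c_{2,N_2}\|\varphi_0\|_{H^s}.
\]
Since $N_1\ge N_2$, this proves \eqref{tri-est}.

\subsection{The case of $k+1$ free solutions}
Choose $q\in(6,\infty)$ such that
\[
\delta:=\frac16-\frac{k-2}q>0\qquad\textrm{and}\qquad\sigma:=1-\frac2k+\frac{3\delta}k\le s.
\]
If $k=2$, any $q$ will do, and $\sigma=1/4$. If $k\ge3$, take $q$ slightly larger than $6(k-2)$. This is the only use of the hypothesis on $s$. With $\alpha=1-3/q>1/2$ we have
\begin{equation}\label{exponents}
k\sigma=\tfrac12+(k-2)\alpha,\qquad\textrm{so that}\qquad0<\sigma<\alpha.
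\end{equation}

We prove \eqref{free-est} when the $\widehat\varphi_j$ have compact support; the general case is included in \eqref{X-est} below. Expand the product as a finite sum of terms $v_{0,N_0}\cdots v_{k,N_k}$ and sort the frequencies, breaking ties by the index. By symmetry it is enough to treat the sum over $N_0\ge N_1\ge\dots\ge N_k$, where some of the inequalities may be strict.

Fix $N_1,\dots,N_k$ and set $w=v_{1,N_1}\cdots v_{k,N_k}$. The spatial Fourier transform of $v_{0,N_0}w$ is supported in $\{|\zeta|_*\le(k+1)N_0\}$. When $N_0\ge4kN_1$, it is also supported in $\{|\zeta|_*\ge N_0/4\}$. As $N_0\ge N_1$ varies, these supports therefore overlap at most $C_k$ times. Plancherel's theorem gives, at each time,
\begin{align*}
\Big\|\sum_{N_0}v_{0,N_0}w\Big\|_{H^{s+1}}&\lesssim\Big(\sum_{N_0\ge N_1}N_0^{2s+2}\|v_{0,N_0}w\|_{L^2}^2\Big)^{1/2}\\
&\le E_{N_1,N_2}(t)\prod_{j=3}^k\|v_{j,N_j}\|_{L^\infty_{xy}},
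\end{align*}
where an empty product equals $1$. We integrate in time, using H\"older's inequality with $1=\frac56+\frac{k-2}q+\delta$. By \eqref{tri-est} and \eqref{str-est},
\begin{equation}\label{block-est}
\Big\|\sum_{N_0}v_{0,N_0}w\Big\|_{L^1_TH^{s+1}}\lesssim T^\delta\|\varphi_0\|_{H^s}\,N_2^{1/2}c_{1,N_1}c_{2,N_2}\prod_{j=3}^kN_j^\alpha c_{j,N_j}.
\end{equation}

It remains to sum over $N_1,\dots,N_k$. Since $\alpha>\sigma$, for $j\ge3$ we have
\[
\sum_{N_j\le N_2}N_j^\alpha c_{j,N_j}\lesssim N_2^{\alpha-\sigma}\|\varphi_j\|_{H^\sigma}.
\]
By \eqref{exponents}, the total power of $N_2$ then becomes $\frac12+(k-2)(\alpha-\sigma)=2\sigma$. We are left with
\[
\sum_{N_1\ge N_2}\Big(\frac{N_2}{N_1}\Big)^\sigma(N_1^\sigma c_{1,N_1})(N_2^\sigma c_{2,N_2})\lesssim\|\varphi_1\|_{H^\sigma}\|\varphi_2\|_{H^\sigma},
\]
where we applied the Cauchy-Schwarz inequality for each fixed ratio $N_1/N_2$. As $\sigma\le s$, estimate \eqref{free-est} follows.

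\subsection{The general case and the fixed point}
Let $X^s_T$ consist of the functions
\[
v(t)=U(t)\varphi+\int_0^tU(t-t')f(t')\,dt',\qquad\varphi\in H^s,\quad f\in L^1_TH^s.
\]
Here $\varphi=v(0)$ and $f=v_t+\Delta v_x$ are determined by $v$, and we set
\[
\|v\|_{X^s_T}=\|\varphi\|_{H^s}+\|f\|_{L^1_TH^s}.
\]
This space is isometric to $H^s\times L^1_TH^s$, hence complete. It embeds in $C([0,T],H^s)$ with norm one. We claim that
\begin{equation}\label{X-est}
\|v_0\cdots v_k\|_{L^1_TH^{s+1}}\lesssim T^\delta\prod_{j=0}^k\|v_j\|_{X^s_T}.
\end{equation}

Let $\mu$ be Lebesgue measure on $[0,T]$ plus a unit mass at $0$. If $v_j$ corresponds to $(\varphi_j,f_j)$, put $\psi_j(0)=\varphi_j$ and $\psi_j(t')=U(-t')f_j(t')$ for $t'>0$. Then
\[
v_j(t)=\int_{[0,t]}U(t)\psi_j(t')\,d\mu(t'),\qquad\int_{[0,T]}\|\psi_j\|_{H^s}\,d\mu=\|v_j\|_{X^s_T}.
\]
Suppose first that the spatial frequencies of the $v_j$ lie in a fixed compact set. Multiplying these formulas, we get
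\[
\Big\|\prod_{j=0}^kv_j(t)\Big\|_{H^{s+1}}\le\int_{[0,T]^{k+1}}\Big\|\prod_{j=0}^kU(t)\psi_j(t_j)\Big\|_{H^{s+1}}d\mu(t_0)\cdots d\mu(t_k).
\]
Integrating in $t$ and applying \eqref{free-est} yields \eqref{X-est}. For general $v_j$, the truncations $\sum_{N\le M}P_Nv_j$ converge to $v_j$ in $X^s_T$, by dominated convergence. Their products thus form a Cauchy sequence in $L^1_TH^{s+1}$. Along a subsequence they converge almost everywhere to $v_0\cdots v_k$, so \eqref{X-est} holds in general.

In particular, the nonlinearity $\frac1{k+1}\partial_x(u^{k+1})$ belongs to $L^1_TH^s$ for every $u\in X^s_T$. For such $u$, equation \eqref{gzk} with $u(0)=u_0$ is equivalent to \eqref{duhamel}. From the definition of the norm and \eqref{X-est},
\begin{align}
\|F(u)\|_{X^s_T}&\le\|u_0\|_{H^s}+CT^\delta\|u\|_{X^s_T}^{k+1},\nonumber\\
\|F(u)-F(v)\|_{X^s_T}&\le CT^\delta\big(\|u\|_{X^s_T}+\|v\|_{X^s_T}\big)^k\|u-v\|_{X^s_T}.\label{diff-est}
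\end{align}
Take $T\le1$ with $CT^\delta(4R)^k\le1/2$. If $\|u_0\|_{H^s}\le R$, then $F$ maps the closed ball of radius $2R$ in $X^s_T$ into itself and is $\frac12$-Lipschitz there. Its fixed point is a solution, which is real-valued if $u_0$ is. Two such solutions satisfy
\[
\|u-v\|_{X^s_T}\le\|u(0)-v(0)\|_{H^s}+\tfrac12\|u-v\|_{X^s_T},
\]
so the flow map is $2$-Lipschitz.

Finally, let $u$ and $v$ be any two solutions in $X^s_T$ with the same datum. Restricting a function to a subinterval $[t_0,t_0+\tau]$ and translating in time does not increase its norm. Hence, if $u(t_0)=v(t_0)$ and $C\tau^\delta(\|u\|_{X^s_T}+\|v\|_{X^s_T})^k<1$, then \eqref{diff-est} forces $u=v$ on that subinterval. Finitely many such steps cover $[0,T]$. This completes the proof of Theorem \ref{th}.\qed

\end{document}
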